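\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Random cyclic stable matchings]{On random cyclic stable matchings: the expected number and the likely number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\ge3$ sets of $n$ agents be arranged in a circle, and let every agent rank the next set uniformly at random and independently. Pittel proved that the expected number of weakly stable cyclic matchings is at least of order $(n\log n)^{r-1}$, and conjectured a polynomial lower bound for their likely number. We show that the expected number is asymptotic to $rC_r(n!)^{r-1}n^{-n}$, where $C_3\approx20.83$ is explicit and $C_r=e^{e-1}$ for $r\ge4$. We also prove the conjecture in a much stronger form: with high probability the number of weakly stable matchings lies between $n^{(r-2.87)n}$ and $n^{(r-2.26)n}$. In particular, almost every instance of the cyclic problem of men, women and dogs has a weakly stable matching.
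\end{abstract}
\maketitle

\section{Introduction and main results}

In the stable marriage problem, $n$ men and $n$ women rank one another, and the task is to pair them off so that no man and woman would both rather be together than with their spouses. Gale and Shapley \cite{GS} showed that a sequence of proposals and rejections always accomplishes this. For uniformly random lists, Wilson \cite{Wil} and Knuth \cite{Knu} estimated the number of proposals. Pittel \cite{Pit89}, \cite{Pit92} proved that the number of stable marriages has mean $\sim e^{-1}n\log n$, and that it is at least $n^{1/2-o(1)}$ with high probability (w.h.p.), that is, with probability tending to $1$.

Knuth also asked for a version with three kinds of agents; see Ng and Hirschberg \cite{NH} for the cyclic form of his question. There are disjoint sets $\A_1,\dots,\A_r$ of size $n$, indexed modulo $r$, and each agent of $\A_s$ has a strict ranking of $\A_{s+1}$. A matching $M$ splits the agents into $n$ cycles, each running once through $\A_1,\dots,\A_r$. There are $(n!)^{r-1}$ matchings. We call the successor $M(a)$ the partner of $a$. If $a$ prefers $b$ to $M(a)$, we say that $a$ \emph{envies} $b$ and draw an arc $a\to b$. The matching is \emph{weakly stable}, or just stable, if these arcs form no cycle of length $r$.

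For $r=3$ a stable matching always exists when $n\le5$, by the work of Boros et al.\ \cite{Bor}, Eriksson et al.\ \cite{Eri}, and Pashkovich and Poirrier \cite{PP}. Escamocher and O'Sullivan \cite{EO} found exponentially many stable matchings in instances with master lists. However, Lam and Plaxton \cite{LP} showed that unsolvable instances exist and that deciding solvability is NP-complete. Lerner \cite{Ler} gave an unsolvable instance with $n=20$, and a recent computer-assisted preprint of Atashbar \cite{Ata} reports one for every $n\ge7$.

From now on $r\ge3$ is fixed, the $rn$ lists are independent and uniform, and $S_{n,r}$ is the number of stable matchings. Pittel \cite{Pit20} proved that
\begin{equation}\label{old}
\E[S_{n,r}]\ge(c_r+o(1))\Bigl(\frac{n\log n}{2}\Bigr)^{r-1},\qquad c_r>0.
\end{equation}
He conjectured that w.h.p.\ $S_{n,r}$ exceeds a power of $n$ whose exponent tends to infinity with $r$. We know of no later improvement of \eqref{old}, and of no proof that $S_{n,r}>0$ w.h.p. A lower bound on the mean cannot decide the latter question. For random stable roommates, for example, the mean tends to $e^{1/2}$, yet Chin and Michelen \cite{CM} proved that w.h.p.\ there is no solution.

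Our first result replaces \eqref{old} by an asymptotic formula.

\begin{theorem}\label{mean}
For $r\ge3$,
\[
\E[S_{n,r}]\sim rC_r\frac{(n!)^{r-1}}{n^n}\sim rC_r\sqrt{2\pi n}\,e^{-n}(n!)^{r-2},
\]
where
\[
C_3=\exp\Bigl(\sum_{k\ge1}\frac{k+1}{k\cdot k!}\Bigr)\approx20.83,\qquad C_r=e^{e-1}\approx5.57\quad(r\ge4).
\]
\end{theorem}

\noindent{\bf Note.} With probability $n!/n^n$ the agents of $\A_1$ have distinct first choices, and then all $(n!)^{r-2}$ matchings that grant these choices are stable. This already gives $\E[S_{n,r}]\ge(n!)^{r-1}n^{-n}$. The work lies in the upper bound and in the constant.

\medskip
The second result concerns typical instances. Define
\begin{gather*}
\varphi(\alpha)=\alpha+(1-\alpha)\log(1-\alpha),\qquad \alpha_2=3/5,\qquad\alpha_{s+1}=\varphi(\alpha_s),\\
\gamma_r=\sum_{s=2}^{r-1}(1-\alpha_s).
\end{gather*}
Here $\alpha_3<0.234$, $\alpha_4<0.030$ and $\varphi(\alpha)\le\alpha^2$. Thus $\gamma_3=2/5$, and $\gamma_r>r-2.87$ for all $r$.

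\begin{theorem}\label{likely}
For $r\ge3$, w.h.p.
\[
n^{(\gamma_r-o(1))n}\le S_{n,r}\le n^{(r-3+2/e+o(1))n}.
\]
In particular, a stable matching exists w.h.p.
\end{theorem}

\noindent{\bf Note.} {\bf(1)} The lower bound proves Pittel's conjecture, with an exponent linear in $n$ in place of a constant one. {\bf(2)} By the upper bound, the likely value of $S_{n,r}$ is a super-exponentially small fraction of the mean. {\bf(3)} We do not determine the limit of $\log S_{n,r}/(n\log n)$, nor prove that it exists. For $r=3$ our bounds are $0.4$ and $2/e<0.736$.

\medskip
Theorem \ref{mean} is proved in Section 2 and Theorem \ref{likely} in Section 3. Apart from standard tools, the only outside input is the local description of the optimal random assignment, due to Aldous \cite{Ald} and Bandyopadhyay \cite{Ban}. The Chernoff, bounded differences and Janson inequalities can be found in \cite[Chapter 2]{JLR}. Estimates are asserted for large $n$.

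\section{Expected number of stable matchings}

As in \cite{Pit89}, \cite{Pit20}, we generate the lists from independent $[0,1]$-uniform variables $X_{a,b}$, $a\in\A_s$, $b\in\A_{s+1}$, smaller values being better. We call $(X_{a,b})_b$ the row of $a$. Fix a matching $M$, let $\PP(M)$ be the probability that it is stable, and put $x_a=X_{a,M(a)}$. Given all the $x_a$, the arcs $a\to b$ with $b\ne M(a)$ appear independently, with probabilities $x_a$. Without conditioning, for $a\in\A_s$ and a fixed $R\subseteq\A_{s+1}$,
\begin{equation}\label{avoid}
\PP(a\text{ has no arc into }R)=\frac1{1+|R\setminus\{M(a)\}|}.
\end{equation}

We first show that the main contribution to $\PP(M)$ requires one whole side to be very well served. Fix $\eps\in(0,1/100]$ and let $\nu=\lceil\eps n\rceil$.

\begin{lemma}\label{janson}
Fix $q\ge2$. Let $V_1,\dots,V_q$ be disjoint sets of size $\nu$, indexed modulo $q$. Suppose that arcs appear independently, and that each $a\in V_s$ has an arc to each $b\in V_{s+1}$, with at most one exceptional $b$, with probability at least $p_s$. If
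\[
\min_s np_s\ge n^\eps,\qquad\prod_s(np_s)\ge n^{1+\eps},
\]
then there is no $q$-cycle with probability at most $\exp(-\Omega(n^{1+\eps}))$.
\end{lemma}

\begin{proof}
We may delete the exceptional arcs and assume that the other probabilities equal $p_s$. The expected number of $q$-cycles is then $\mu\sim\nu^q\prod_sp_s=\Omega(n^{1+\eps})$. If two distinct cycles share their arcs at a nonempty set $I$ of positions, they share at least $|I|+1$ vertices. So the expected number of ordered pairs of distinct cycles with a common arc is
\[
\Delta=O\Bigl(\sum_{I\neq\emptyset}\frac{\mu^2}{n\prod_{s\in I}(np_s)}\Bigr)=O(\mu^2n^{-1-\eps}).
\]
Janson's inequality bounds the probability in question by $\exp(-\mu^2/(2\mu+2\Delta))$.
\end{proof}

The $\nu$-th largest of $N$ independent uniforms, $\nu\le N\le n$, has density at most $n2^nt^{N-\nu}$. Let $p^{(1)},\dots,p^{(j)}$ be the $\nu$-th largest elements of independent samples with sizes in $[N,n]$. Markov's inequality for $\prod_i(p^{(i)})^{-(N-\nu)}$ gives
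\begin{equation}\label{order}
\PP\bigl(p^{(1)}\cdots p^{(j)}<\tau\bigr)\le(n2^n)^j\,\tau^{N-\nu}.
\end{equation}
From now on $p_s$ is the $\nu$-th largest of the $x_a$, $a\in\A_s$.

\begin{lemma}\label{oneside}
$\PP\bigl(M\text{ is stable},\ \min_sp_s\ge n^{\eps-1}\bigr)\le n^{-1.4n}$.
\end{lemma}

\begin{proof}
By \eqref{order}, $\PP(\prod_sp_s<n^{-3/2})\le n^{-1.48n}$. If $\prod_sp_s\ge n^{-3/2}$, then $\prod_s(np_s)\ge n^{3/2}$, since $r\ge3$. In that case we condition on the $x_a$ and apply Lemma \ref{janson} to the $\nu$ agents of each side with the largest $x_a$.
\end{proof}

Call $a$ \emph{light} if $x_a<n^{-1/8}$, and \emph{heavy} otherwise. Let $G_s$ be the event that $\A_s$ has at most $n/4$ light agents, and let $G^{(s)}=\bigcap_{t\ne s}G_t$.

\begin{lemma}\label{reduce}
$\PP(M)=r\,\PP(M\text{ is stable},\ G^{(1)})+o(n^{-n})$.
\end{lemma}

\begin{proof}
Take $\eps=1/100$. If two of the events $G^{(s)}$ hold, then all $G_t$ hold, so $\min_sp_s\ge n^{-1/8}$ and Lemma \ref{oneside} applies. If none holds, then at least two of the $G_t$ fail. In that case either Lemma \ref{oneside} applies, or there are $s\ne t$ such that $p_s<n^{-0.99}$ and $G_t$ fails. By \eqref{order} and independence, the last event has probability at most
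\[
r^2\cdot n2^nn^{-0.99(n-\nu)}\cdot2^nn^{-n/32}\le n^{-1.01n}.
\]
The claim follows by cyclic symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
We use $m$ for agents of $\A_1$ and $w$ for agents of $\A_2$. An agent of $\A_s$, $2\le s\le r$, \emph{reaches} $m$ if it has a directed path to $m$ of length $r+1-s$. This notion does not involve the rows of $\A_1$. Let $J_m$ be the number of $w\ne M(m)$ that do not reach $m$. The matching is stable if and only if no $m$ envies an agent that reaches $m$. Integrating out the rows of $\A_1$ by \eqref{avoid}, we get
\[
\PP(M\text{ is stable},\ G^{(1)})=n^{-n}\,\E[\I_{G^{(1)}}W],\qquad W:=\prod_m\Bigl(1-\frac{J_m}n\Bigr)^{-1}\le n^n.
\]
Since $\E[S_{n,r}]=(n!)^{r-1}\PP(M)$, it remains to show that $\E[\I_{G^{(1)}}W]\to C_r$.

{\bf(1)} \emph{Preliminary bounds.} Let $h=\lceil n^{3/4}\rceil$. Let $Q_s$ be the event that every set of $h$ heavy agents of $\A_s$ sends an arc into every set of $h$ agents of $\A_{s+1}$. Then
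\[
\PP(Q_s^c)\le4^n\exp\bigl(-h(h-1)n^{-1/8}\bigr)\le\exp(-n^{5/4}).
\]
Put $H=\bigcap_{s=3}^r(G_s\cap Q_s)$ and $H'=H\cap G_2\cap Q_2$. Then $\PP(H')\to1$ and
\begin{equation}\label{Hprime}
\E[\I_{G^{(1)}}W]=\E[\I_{H'}W]+o(1).
\end{equation}
The event $H$ belongs to the $\sigma$-field $\mathcal F$ generated by the rows of $\A_3,\dots,\A_r$.

Call $m$ \emph{poor} if fewer than $h$ agents envy $m$, and let $b$ be the number of poor agents. Given values $x_a$ that satisfy $G_r$, the in-degrees of the agents $m$ are independent. Each is a sum of independent indicators, with mean at least $n^{7/8}/2$, so each $m$ is poor with probability at most $e^{-n^{3/4}}$. Hence $b=0$ w.h.p., and for each fixed $\theta>0$,
\begin{equation}\label{poor}
\E[\I_Hn^{\theta b}]\le\bigl(1+n^\theta e^{-n^{3/4}}\bigr)^n\le2.
\end{equation}

Let $R_m$ be the set of agents of $\A_3$ that reach $m$, and let $\ell_s$ be the number of light agents in $\A_s$. Suppose that $m$ is not poor. On $H$, backward induction using $Q_s$ and $3n/4-h\ge h$ shows that for $3\le s\le r-1$ fewer than $h$ heavy agents of $\A_s$ fail to reach $m$. On $H'$ the same is true for $s=2$. So for such $m$,
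\begin{equation}\label{reach}
\begin{aligned}
&|R_m|\ge h&&\text{if }r=3,\\
&|R_m|\ge n-\ell_3-h\ge n/2&&\text{on }H,\text{ if }r\ge4,\\
&J_m\le\ell_2+h\le n/2&&\text{on }H'.
\end{aligned}
\end{equation}

{\bf(2)} \emph{Uniform integrability.} Let $V=\sum_m1/\max(1,|R_m|)$. We claim that
\begin{equation}\label{V}
V\le3\ \text{ w.h.p.},\qquad\E[\I_He^{\theta V}]=O(1)\ \text{ for each fixed }\theta>0.
\end{equation}
For $r\ge4$ this follows from \eqref{poor}, because $V\le2+b$ on $H$. For $r=3$, each $|R_m|$ is binomial with parameters $n-1$ and $1/2$, so $\PP(V>3)=e^{-\Omega(n)}$. Also $V\le n^{1/4}+b$. By Cauchy--Schwarz and \eqref{poor}, the event $\{V>3\}$ contributes $e^{\theta n^{1/4}-\Omega(n)}=o(1)$ to the expectation. This proves \eqref{V}.

Now write
\[
Z:=\frac1n\sum_mJ_m=\sum_wf_w,\qquad f_w:=\frac1n\bigl|\{m:M(m)\ne w,\ w\text{ has no arc into }R_m\}\bigr|.
\]
Given $\mathcal F$, the variables $f_w\in[0,1]$ are independent, and $\E[f_w|\mathcal F]\le V/n$ by \eqref{avoid}. Therefore $\E[e^{8Z}|\mathcal F]\le\exp(e^8V)$, and $\E[\I_He^{8Z}]=O(1)$. In particular $Z$ is bounded in probability.

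By \eqref{reach}, $W\le n^be^{2Z}$ on $H'$. So Cauchy--Schwarz and \eqref{poor} give $\E[\I_{H'}W^2]=O(1)$. Moreover, w.h.p.\ $b=0$ and $\max_s\ell_s\le n^{0.9}$, whence $\max_mJ_m=o(n)$ and $\log W=(1+o(1))Z$. Thus $\I_{H'}W-\I_He^Z$ tends to $0$ in probability and is bounded in $L^2$. Consequently
\begin{equation}\label{WZ}
\E[\I_{H'}W]=\E\bigl[\I_H\,\E[e^Z|\mathcal F]\bigr]+o(1).
\end{equation}

{\bf(3)} \emph{The limit.} We have $0\le\E[e^{f_w}-1|\mathcal F]\le2V/n$. So, on $\{V\le3\}$,
\[
\log\E[e^Z|\mathcal F]=\sum_{k\ge1}\frac{u_k}{k!}+O(n^{-1}),\qquad u_k:=\sum_w\E[f_w^k|\mathcal F]\le3.
\]
By \eqref{avoid},
\[
u_k=\frac1{n^k}\sum_{m_1,\dots,m_k}\ \sum_{w\notin\{M(m_1),\dots,M(m_k)\}}\frac1{1+|(R_{m_1}\cup\dots\cup R_{m_k})\setminus\{M(w)\}|}.
\]
If $r\ge4$, then $\min_m|R_m|=n-o(n)$ w.h.p.\ by \eqref{reach}, so $u_k\to1$ in probability.

If $r=3$ and the $m_i$ are distinct, then the agents of $\A_3$ other than the $M^{-1}(m_i)$ belong to $\bigcup_iR_{m_i}$ independently, each with probability $k/(k+1)$. By Chernoff's bound, w.h.p.\ all these unions have size $\frac k{k+1}n+o(n)$. Tuples with a repetition contribute $O(V/n)$. So $u_k\to(k+1)/k$ in probability.

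In both cases $\I_H\E[e^Z|\mathcal F]\to C_r$ in probability. This variable is bounded in $L^2$, so its mean tends to $C_r$. Together with \eqref{Hprime} and \eqref{WZ}, this completes the proof.
\end{proof}

\section{Likely number of stable matchings}

\subsection{Upper bound}
Fix $\lambda\in(0.1,1-2/e)$ and put $N=\lceil\lambda n\rceil$. Let $T_s$ be the event that at least $N$ agents of $\A_{s+1}$ are each the first choice of two or more agents. The number of such agents is concentrated around $(1-2/e)n$, so $T=\bigcap_sT_s$ holds w.h.p.

Fix $M$. Condition on rows of $\A_1$ that satisfy $T_1$ and $p_1<n^{\eps-1}$. By \eqref{order}, such rows have probability at most $n2^nn^{-(1-\eps)(n-\nu)}$. An agent $w$ that is the first choice of two agents is envied by at least one of them. So we can select $N$ arcs $m\to w$ with distinct tails and distinct heads. Let $p_2'$ be the $\nu$-th largest $x_w$ among the heads. By \eqref{order},
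\[
\PP\bigl(p_2'p_3\cdots p_r<n^{\eps-1}\bigr)\le(n2^n)^{r-1}n^{-(1-\eps)(N-\nu)}.
\]
Outside this event each factor is at least $n^{\eps-1}$, and $(np_2')(np_3)\cdots(np_r)\ge n^{1+\eps}$. Contract the selected arcs. An $(r-1)$-cycle through a contracted vertex comes from an envy cycle of length $r$. So Lemma \ref{janson}, with $q=r-1$, bounds the conditional probability of stability by $\exp(-\Omega(n^{1+\eps}))$.

By cyclic symmetry and Lemma \ref{oneside}, $\PP(M\text{ is stable},\,T)\le n^{-(1+\lambda-O(\eps))n}$. Hence
\[
\E[S_{n,r}\I_T]\le n^{(r-2-\lambda+O(\eps))n}.
\]
We apply Markov's inequality and let $\eps\downarrow0$, $\lambda\uparrow1-2/e$. This proves the upper bound in Theorem \ref{likely}.

\subsection{Partners for the first side}
For the lower bound we construct stable matchings one side at a time. An agent that cannot be reached from $\A_1$ along envy arcs lies on no envy cycle, and may be given any partner. So we begin by matching $\A_1$ to $\A_2$ with little envy.

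The costs $c(m,w)=-n\log(1-X_{m,w})$ are independent exponentials with mean $n$. Let $\pi:\A_1\to\A_2$ be the bijection of least total cost, and let $k(w)$ be the number of $m$ with $c(m,w)<c(m,\pi(m))$.

We need the following known facts. In the Poisson weighted infinite tree, the edges from each vertex $v$ to its children $u$ have weights $\xi_{vu}$ that form a rate $1$ Poisson process on $(0,\infty)$, independently for different $v$. The tree carries variables $Y_v$ with the logistic distribution function $\Phi(y)=(1+e^{-y})^{-1}$, such that
\begin{equation}\label{rde}
Y_v=\min_{u\text{ child of }v}(\xi_{vu}-Y_u).
\end{equation}
Match the root to its minimizing child in \eqref{rde}, and do the same for each vertex that is not matched to its parent.
\begin{itemize}
\item[(A)] (Aldous \cite{Ald}.) Seen from a fixed vertex, the costs and the matching $\pi$ converge locally in distribution to this weighted tree and its matching. That is, for each $j$, the costs and matching indicators of the edges found by following the $j$ cheapest onward edges to depth $j$ converge jointly in law. Also $\E[c(m,\pi(m))]$ converges to the mean $\zeta(2)$ of the limit law.
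\item[(B)] (Bandyopadhyay \cite{Ban}; see also Salez and Shah \cite{SS}.) Each $Y_v$ is a measurable function of the weights in the subtree below $v$.
\end{itemize}

\begin{lemma}\label{assign}
There is a probability distribution $(q_k)_{k\ge0}$, with all $q_k>0$, such that $n^{-1}|\{w:k(w)=k\}|\to q_k$ in probability for each $k$. It satisfies
\[
\sum_kkq_k=1,\qquad q_0>2/5.
\]
\end{lemma}

\begin{proof}
{\bf(1)} Let $q_k$ be the probability that exactly $k$ children of the root have an edge to the root that is cheaper than their matching edge. Let $k_\tau(w)$ count those $m$ in the definition of $k(w)$ for which $c(m,\pi(m))\le\tau$.

By (A), the variables $c(m,\pi(m))$ are uniformly integrable. The rank of $\pi(m)$ in the list of $m$ is at most
\[
2c(m,\pi(m))+\sup_{t\ge0}\bigl(|\{w:c(m,w)\le t\}|-2t\bigr).
\]
By Chernoff's bound the supremum has an exponential tail, uniformly in $n$. So the ranks are uniformly integrable too. Counting envy arcs by their tails, we get $\sup_n\E[k(w)-k_\tau(w)]\to0$ as $\tau\to\infty$.

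The number $k_\tau(w)$ depends only on the costs and matching indicators along paths from $w$ that have at most two edges, each of cost at most $\tau$. By (B), its analogue on the tree is a measurable function of the weights. So on the tree $\I(k_\tau=k)$ is within any given $\delta>0$, in $L^1$, of a bounded continuous function $g$ of finitely many weights. Let $g(w)$ be the same function of the costs around $w$. By (A),
\[
\limsup_n\E\bigl|\I(k_\tau(w)=k)-g(w)\bigr|\le\delta.
\]
Bounded explorations from two distinct vertices are asymptotically independent, so the variance of $n^{-1}\sum_wg(w)$ tends to $0$. Letting $\delta\to0$ and then $\tau\to\infty$ proves the convergence.

{\bf(2)} Mark each child of the root by $(\xi,Y,Y')$: the weight of its edge to the root, its own variable, and the variable of its minimizing child. The edge to that minimizing child has weight $Y+Y'$. By \eqref{rde} and the Poisson property, $(Y,Y')$ has density $(1-\Phi(y))\Phi'(y')$ on $\{y+y'>0\}$.

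Given that the root's variable equals $z$, the marks of the non-minimizing children form a Poisson process restricted to $\{\xi-Y>z\}$. Such a child is counted when $\xi<Y+Y'$. So the count is Poisson, with mean
\begin{align*}
\Lambda&=\iint(1-\Phi(y))\Phi'(y')\bigl(y'-\max(z,-y)\bigr)^+dy'\,dy\\
&=\int_0^1\frac{-\log\max(u,v)}{1-v}\,dv,\qquad u:=\Phi(z).
\end{align*}
Here we used $\E(Y-t)^+=-\log\Phi(t)$ and substituted $v=\Phi(-y)$. The last integral vanishes at $u=1$ and has derivative $u^{-1}\log(1-u)$. Hence
\[
\Lambda=\Lambda(u)=\sum_{j\ge1}\frac{1-u^j}{j^2},
\]
and $u$ is uniform on $[0,1]$. It follows that all $q_k>0$ and that $\sum_kkq_k=\sum_j\frac1{j(j+1)}=1$.

Finally $q_0=\int_0^1e^{-\Lambda(u)}du$. The integrand is convex, so the midpoint rule gives a lower bound. At $u=0.1,0.3,0.5,0.7,0.9$ the integrand exceeds $0.213$, $0.267$, $0.345$, $0.469$, $0.708$ respectively. These numbers add up to $2.002$, so $q_0>2/5$.
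\end{proof}

We have to alter $\pi$ slightly. Put $L=\lceil\log^3n\rceil$. Call a pair $(a,b)$ \emph{short} if $b$ is among the first $L$ choices of $a$, and call a path or an $r$-cycle short if all its consecutive pairs are short. Let $B^*$ be the set of agents of $\A_1$ that lie on short $r$-cycles. We will give these agents their first choices, so that they envy nobody. Since $B^*$ depends on all the lists, we carry out the construction for every candidate set $B$.

Let $\Gamma$ be the bipartite graph of pairs $(m,w)$ with $c(m,w)\le30\log n$. Call $B\subseteq\A_1$ \emph{admissible} if $|B|\le L^{r+1}$ and any two members of $B$ are at distance more than $4$ in $\Gamma$.

\begin{lemma}\label{repair}
The following statements hold w.h.p.

{\bf(i)} For every admissible $B$ there is a bijection $\pi_B:\A_1\to\A_2$, determined by $B$ and the rows of $\A_1$, that uses only short pairs and gives each member of $B$ its first choice. For all but at most $L^{r+3}$ agents $w$, exactly $k(w)$ agents envy $w$ under $\pi_B$.

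{\bf(ii)} The short $r$-cycles are pairwise disjoint, and $B^*$ is admissible.
\end{lemma}

\begin{proof}
{\bf(i)} We use short alternating paths, as Frieze and Sorkin \cite{FS} do. W.h.p.\ every set of $x\le n/5$ vertices on one side of $\Gamma$ has at least $4x$ neighbors, since the failure probability is at most $2\sum_{x\ge1}n^{5x}n^{-6x}$. Also, w.h.p.\ each row and each column has at most $L$ costs that are at most $90\log^2n$. Assume both properties. Then $\Gamma$ has degrees at most $L$, its edges are short pairs, and it joins each $m$ to its first choice.

Let $B'$ be admissible, possibly empty, and let $\sigma$ be a bijection that gives the members of $B'$ their first choices. Form a digraph on $\A_1\setminus B'$, with an arc from $m$ to $m'$ when $(m,\sigma(m'))\in\Gamma$. Each vertex of $\Gamma$ has at most one neighbor in $B'\cup\sigma(B')$. So in the digraph any $x\le n/5$ vertices have at least $3x$ out-neighbors and at least $3x$ in-neighbors. Forward and backward balls of radius $\log n$ therefore have more than $n/2$ vertices, and the diameter is at most $2\log n$. To \emph{switch} along a cycle of this digraph is to give each of its vertices the partner of the next one.

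Take first $B'=\emptyset$ and $\sigma=\pi$. Each $m$ lies on a cycle of length at most $3\log n$, and switching cannot lower the total cost. Hence $c(m,\pi(m))\le90\log^2n$, so $\pi$ uses only short pairs.

Now treat the members $m$ of $B$ one at a time, with $B'$ the set already treated and $\sigma$ the current bijection. First choices of members of $B$ are distinct, so the first choice of $m$ is $\sigma(m')$ for some $m'\notin B'$. If $m'\ne m$, switch along the cycle formed by the arc from $m$ to $m'$ and a shortest path back. All new pairs are short. In total at most $L^{r+2}$ agents change partners, and each of them affects the envy count of at most $L$ agents $w$.

{\bf(ii)} Any $j$ given pairs are all short with probability at most $(L/n)^j$. So the expected number of short $r$-cycles is at most $L^r$, and $|B^*|\le L^{r+1}$ w.h.p. Two distinct intersecting cycles share more vertices than arcs, so the expected number of such pairs of short cycles is $O(L^{2r}/n)$.

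Condition on the rows of $\A_1,\dots,\A_{r-1}$. Each $m$ starts $L^{r-1}$ short paths to $\A_r$. So two given agents are both in $B^*$ with probability at most $L^{2r}/n^2$. W.h.p.\ only $O(nL^4)$ pairs are within distance $4$ in $\Gamma$, and the claim follows.
\end{proof}

\subsection{A rule for settling competition}
Later, agents of $\A_{r-1}$ will compete for agents of $\A_r$ under the following rule. A \emph{bid} is a pair $(y,z)\in[0,1]^2$. In a finite family of bids with distinct $y$'s, a bid is \emph{safe} if its $y$ is at most the $z$ of every other bid. The \emph{winner} is the safe bid with the least $y$, if a safe bid exists. A lone bid wins. Moreover,
\begin{equation}\label{subst}
\text{a winner remains the winner if some other bids are deleted.}
\end{equation}
Indeed, the winner $(y,z)$ stays safe. Suppose that $(y',z')$, with $y'<y$, is safe in the smaller family. Then $y'\le z$, and $y'<y\le z''$ for every bid $(y'',z'')$ other than the winner in the original family. So $(y',z')$ was safe originally, a contradiction. Property \eqref{subst} is an instance of the substitutes condition of Kelso and Crawford \cite{KC}.

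In a random bid of \emph{type} $k$, the number $y$ is uniform and $z$ is the minimum of $k$ further independent uniforms. We put $z=1$ for $k=0$ and $z=0$ for $k=\infty$. Given $K$, we use the types $0,1,\dots,K,\infty$, with weights
\[
\rho_0=q_0-\tfrac25,\qquad\rho_k=q_k\quad(1\le k\le K),\qquad\rho_\infty=\sum_{k>K}q_k.
\]
The weights are positive and add up to $3/5$. For $\mathbf t=(t_k)$, let $P_k(\mathbf t)$ be the probability that a bid of type $k$ wins against independent Poisson$(t_j)$ numbers of independent bids of the types $j$.

\begin{lemma}\label{capacity}
There exist $K$, $\beta>1$ and a positive vector $\mathbf t$ with $\sum_kt_k=2$, such that $t_kP_k(\mathbf t)=\beta\rho_k$ for every type $k$.
\end{lemma}

\begin{proof}
{\bf(1)} Let $g(k_1,\dots,k_\ell)$ be the probability that independent bids of types $k_1,\dots,k_\ell$ include a safe one. Given all variables except $z_i$, this event is either impossible or of the form $\{z_i\ge c\}$, which has probability $(1-c)^{k_i}$. So $g$ is nonincreasing in each $k_i\in\{0,1,\dots,\infty\}$, and convex in each finite $k_i$.

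For finite types with sum $\kappa$, consider the least of the $\ell+\kappa$ underlying uniforms. If it is $y_i$, then bid $i$ is safe. If it is $z_i$, then only bid $i$ can be safe, and it is safe with probability $1/(1+\kappa-k_i)$. Hence
\begin{equation}\label{g}
g(k_1,\dots,k_\ell)=\frac1{\ell+\kappa}\sum_{i=1}^\ell\Bigl(1+\frac{k_i}{1+\kappa-k_i}\Bigr).
\end{equation}

{\bf(2)} For a law $\eta$ on types, let $\Psi(\eta)$ be the probability that there is a winner among Poisson$(2)$ bids whose types are drawn independently from $\eta$. Let $\eta_0$ put masses $1/3$ and $2/3$ on the types $1$ and $2$. By \eqref{g}, $\Psi(\eta_0)=e^{-2}\sum_{\ell\ge1}2^\ell g_\ell/\ell!$, where $g_1=1$ and, for $\ell\ge2$,
\[
g_\ell=\sum_{j=0}^\ell\binom\ell j\frac{2^j}{3^\ell}\cdot\frac{\ell+j+1}{2\ell+j}\Bigl(\frac{\ell-j}{\ell+j}+\frac j{\ell+j-1}\Bigr).
\]
This gives $g_2>0.626$, $g_3>0.528$, $g_4>0.485$ and $g_5>0.460$. For every $\ell$, \eqref{g} and Jensen's inequality give $g_\ell\ge\E[\ell/(\ell+\kappa)]\ge3/8$. Since $\sum_{\ell\ge6}2^\ell/\ell!>0.12$,
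\[
e^2\Psi(\eta_0)>2+2(0.626)+\tfrac43(0.528)+\tfrac23(0.485)+\tfrac4{15}(0.460)+0.045=4.447.
\]
As $\frac35e^2<4.434$, we conclude that $\Psi(\eta_0)>3/5$.

By Lemma \ref{assign}, the law $\eta_1=\frac53(q_0-\frac25,q_1,q_2,\dots)$ has mean $5/3$, as does $\eta_0$. A convex sequence lies above the line through its values at $1$ and $2$. Replacing $\eta_1$ by $\eta_0$ in one coordinate of $g$ at a time, we get $\Psi(\eta_1)\ge\Psi(\eta_0)$. Changing the types above $K$ to $\infty$ alters $\Psi(\eta_1)$ by $o(1)$ as $K\to\infty$. So we can fix $K$ with $\Psi(\frac53\boldsymbol\rho)>3/5$.

{\bf(3)} On the simplex $\{\mathbf t\ge0:\sum_kt_k=2\}$, the functions $P_k$ are continuous and at least $e^{-2}$. By Brouwer's theorem the map
\[
t_k\mapsto\frac{2\rho_k/P_k(\mathbf t)}{\sum_j\rho_j/P_j(\mathbf t)}
\]
has a fixed point. There $t_kP_k(\mathbf t)=\beta\rho_k$ for all $k$, with some $\beta>0$.

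Lowering the $z$ of a winner keeps it safe and makes no rival safe, so $P_k(\mathbf t)$ is nondecreasing in $k$. Thus $t_k/\rho_k$ is nonincreasing, and the law $\mathbf t/2$ is stochastically smaller than $\frac53\boldsymbol\rho$. By the Poisson property, $\sum_kt_kP_k(\mathbf t)$ is the expected number of winners, which is $\Psi(\mathbf t/2)$. Therefore
\[
\tfrac35\beta=\Psi(\mathbf t/2)\ge\Psi(\tfrac53\boldsymbol\rho)>\tfrac35.\qedhere
\]
\end{proof}

\subsection{Proposals}
Fix $K$, $\beta$ and $\mathbf t$ from Lemma \ref{capacity}. Let $B$ be admissible, and match $\A_1$ to $\A_2$ by $\pi_B$. Let $U_2\subseteq\A_2$ be the set of envied agents.

For $s=2,\dots,r-2$ we proceed as follows; for $r=3$ there is no such step. The members of $U_s$, in a fixed order, each take their best available agent of $\A_{s+1}$. Let $U_{s+1}$ be the set of agents envied by members of $U_s$. The other agents of $\A_s$, in a fixed order, then receive the remaining agents of $\A_{s+1}$ according to an auxiliary uniformly random ordering of $\A_{s+1}$. The auxiliary orderings are independent of each other and of the rows.

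We now have $n$ disjoint chains from $\A_1$ to $\A_{r-1}$. For $a\in\A_{r-1}$, let $m_a\in\A_1$ be the first agent of its chain. Let $N(a)\subseteq\A_1$ be the set of agents with an envy path of length $r-2$ to $a$. Then $U_{r-1}=\{a:N(a)\ne\emptyset\}$. The bid of $a\in U_{r-1}$ at $d\in\A_r$ is
\[
y=X_{d,m_a},\qquad
z=\begin{cases}\min_{m\in N(a)}X_{d,m},&\text{if }r=3\text{ and }|N(a)|\le K,\\0,&\text{otherwise.}\end{cases}
\]
We say that $a$ has type $|N(a)|$ in the first case and type $\infty$ in the second.

The members of $U_{r-1}$ now propose down their lists. At any time, $d$ \emph{holds} $a$ if the bid of $a$ is the winner among the bids of all agents that have ever proposed to $d$. While some member of $U_{r-1}$ is not held and has made fewer than $L$ proposals, one such agent proposes to its next choice. By the definition of safety,
\begin{equation}\label{safe}
\begin{gathered}
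\text{if $d$ holds $a$, and $a'\ne a$ has proposed to $d$,}\\
\text{then $d$ prefers no member of $N(a')$ to $m_a$.}
\end{gathered}
\end{equation}
For $r\ge4$, an agent $d$ holds someone only while it has a single proposer. In that case the process is essentially the algorithm for envy-free house allocation studied in \cite{GSV} and \cite{MS}. That rule can accommodate only about $n/e$ proposers, which is why $r=3$ needs the finer one.

By \eqref{subst}, a losing bid never wins later, so an agent can be held only by the last agent it proposed to. As in McVitie and Wilson \cite{MW}, the outcome does not depend on the order of proposals. To see this, compare a run with a completed run. Consider the first moment at which some $a$ is about to make more proposals than it made in the completed run. In that run $a$ made fewer than $L$ proposals, so it ended up held by the last $d$ it approached. The current proposers to $d$ include $a$ and form a subset of the final ones in the completed run. By \eqref{subst}, $d$ holds $a$ now, a contradiction.

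\begin{lemma}\label{run}
W.h.p., for all admissible $B$ simultaneously, $|U_s|\le\alpha_sn$ for $2\le s\le r-1$, and at least $n/8$ agents of $\A_r$ receive no proposal.
\end{lemma}

\begin{proof}
Since $\varphi$ is strictly increasing, we can choose $\alpha_2'\in(1-q_0,\alpha_2)$ and $\alpha'_{s+1}\in(\varphi(\alpha_s'),\alpha_{s+1})$. Fix also $\beta'\in(1,\beta)$. By Lemmas \ref{assign} and \ref{repair}(i), w.h.p.\ the rows of $\A_1$ have the following property. For every admissible $B$, the bijection $\pi_B$ exists, $|U_2|\le\alpha_2'n$, and, if $r=3$, at most $\beta'\rho_kn$ members of $U_2$ have type $k$, for each $k$.

Condition on such rows. There are $\exp(\log^{O(1)}n)$ admissible sets. So it suffices to bound the failure probability for a fixed $B$ by $O(e^{-\sqrt n})$. Following Wilson \cite{Wil}, we reveal lists by independent uniform draws, ignoring a draw that repeats an earlier draw of the same agent. Among $\lfloor tn\rfloor$ draws from $n$ agents, the fractions of agents drawn exactly zero times and exactly once are within any fixed $\delta>0$ of $e^{-t}$ and $te^{-t}$, with probability $1-e^{-\Omega(n)}$. This is the bounded differences inequality.

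{\bf(1)} Let $r\ge4$. Suppose that $s\le r-2$ and $|U_s|\le\alpha_s'n$. Choose $t$ with $1-e^{-t}>\alpha_s'$ and $\varphi(1-e^{-t})<\alpha_{s+1}'$. The members of $U_s$ finish choosing once $|U_s|$ distinct agents have been drawn, and each member of $U_{s+1}$ is drawn at least twice. Since
\[
1-e^{-t}-te^{-t}=\varphi(1-e^{-t}),
\]
with probability $1-e^{-\Omega(n)}$ at most $tn$ draws are used and $|U_{s+1}|\le\alpha'_{s+1}n$.

Thus $|U_{r-1}|\le\alpha_3n<0.24n$. If the proposal process uses $2n$ draws, then at that moment every agent drawn exactly once holds a different member of $U_{r-1}$. But $2e^{-2}>0.27$ and $e^{-2}>1/8$. So with probability $1-e^{-\Omega(n)}$ the process stops earlier, leaving at least $n/8$ agents undrawn.

{\bf(2)} Let $r=3$. For each type $k$, prepare a stack of independent \emph{tickets}. A ticket consists of a uniform address $d\in\A_3$ and an independent bid of type $k$. The first $\lfloor t_kn\rfloor$ tickets of the stack $k$, over all $k$, form the \emph{batch}, which has at most $2n$ tickets.

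Apply the winner rule to the batch, separately at each address. By the Poisson limit and Lemma \ref{capacity}, the expected number of winning tickets of type $k$ is $(\beta\rho_k+o(1))n$. Changing one ticket changes this number by at most $2$. So, with probability $1-e^{-\Omega(n)}$, the batch has more than $\beta'\rho_kn+\sqrt n$ winners of each type $k$ and misses at least $n/8$ addresses.

We use the tickets to generate the process. Put $I(a)=N(a)\cup\{m_a\}$ if $a$ has finite type, and $I(a)=\{m_a\}$ otherwise. Note that $m_a\notin N(a)$. The bid of $a$ at $d$ involves only the variables $X_{d,m}$, $m\in I(a)$. When $a$ is due to propose, it takes the next ticket of its type, with address $d$, say. Call the ticket \emph{spoiled} if $d$ already has a proposal from some $a'$ with $I(a')\cap I(a)\ne\emptyset$.

If the ticket is not spoiled, the relevant variables are fresh, and $a$ proposes to $d$ with the ticket's bid. If $a$ itself has already proposed to $d$, the spoiled ticket is discarded. For any other spoiled ticket, $a$ proposes to $d$ with a bid sampled from its conditional law given the bids made so far. This produces the process with its correct distribution.

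Since $\pi_B$ uses only short pairs, each $m$ lies in at most $L$ of the sets $I(a')$. So each ticket is spoiled with conditional probability at most $(K+1)L^2/n$. Hence, with probability at least $1-e^{-\sqrt n}$, at most $\sqrt n$ of the first $2n$ tickets used are spoiled.

Assume that all these likely events occur. Suppose that the batch tickets of some type $k$ get used up, and consider the first moment when this happens. All tickets used so far belong to the batch. By \eqref{subst}, every batch winner of type $k$ also wins among the used tickets. More than $\beta'\rho_kn$ of these winners are at addresses with no spoiled ticket, and they represent distinct held agents of type $k$. There are not that many agents of type $k$. So the process stops within the batch, and the missed addresses receive no proposal.
\end{proof}

Lemma \ref{run} applies to $B^*$ in particular. The next two estimates are too weak for a union bound over all $B$, so we use a smaller family. For $D\subseteq\A_2\cup\dots\cup\A_r$, let $B_D$ be the set of agents of $\A_1$ on short $r$-cycles that avoid $D$. Let $\mathcal B_D$ consist of the admissible sets obtained by adding at most $|D|$ agents to $B_D$. This family is determined by the rows outside $D$. By Lemma \ref{repair}(ii), w.h.p.
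\begin{equation}\label{few}
B^*\in\mathcal B_D\ \text{ for every }D,\qquad\text{while}\quad|\mathcal B_D|\le(n+1)^{|D|}.
\end{equation}

\begin{lemma}\label{short}
For $B=B^*$, w.h.p.\ every member of $U_s$, $2\le s\le r-2$, gets one of its first $L$ choices, and every member of $U_{r-1}$ ends up held.
\end{lemma}

\begin{proof}
Fix $a\in\A_s$, $2\le s\le r-1$. Condition on all other rows and on the auxiliary orderings, and fix $B\in\mathcal B_{\{a\}}$. This determines $U_s$, and the list of $a$ is still uniform. Suppose that $a\in U_s$ and $|U_s|\le3n/5$.

If $s\le r-2$, the set of agents taken before the turn of $a$ is determined. It contains the first $L$ choices of $a$ with probability at most $(3/5)^L$.

If $s=r-1$, let $a$ propose only when nobody else can. Should $a$ approach an agent with no earlier proposal, $a$ is held and the process stops. While at least $n/8$ such agents remain, each proposal of $a$ has conditional probability at least $1/8$ of doing so. Hence the probability that $a$ ends up not held, with at least $n/8$ agents never approached, is at most $(7/8)^L$.

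By \eqref{few} and Lemma \ref{run}, the claim fails with probability at most $o(1)+rn(n+1)(7/8)^L=o(1)$.
\end{proof}

\subsection{Lower bound}
Let $F=\{m_a:a\in\A_{r-1}\setminus U_{r-1}\}$. For a fixed $B$, this set does not depend on the rows of $\A_r$. Cut the list of each $d\in\A_r$ into consecutive \emph{blocks} of $L$ entries, ignoring any remainder.

\begin{lemma}\label{hall}
For $B=B^*$, w.h.p.\ the following holds. For every $D\subseteq\A_r$ with $|D|\le|F|-n/8$, and every choice of one block for each $d\in D$, the chosen blocks have distinct representatives in $F$.
\end{lemma}

\begin{proof}
Suppose not. By Hall's theorem there are such a set $D$, of size $x\ge1$, a choice of blocks, and a set $F'\subseteq F$ of size $x-1$, such that all the chosen blocks avoid $F\setminus F'$. Here $|F\setminus F'|\ge n/8$.

Fix $D$, and condition on the rows outside $D$ and on the auxiliary orderings. Fix $B\in\mathcal B_D$, which determines $F$. Then fix $F'$ and the positions of the blocks. The blocks are independent uniform $L$-subsets of $\A_1$, so they all avoid $F\setminus F'$ with probability at most $(7/8)^{Lx}$. By \eqref{few}, the failure probability is at most
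\[
o(1)+\sum_{x\ge1}(n+1)^{4x}(7/8)^{Lx}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{likely}]
Put $J=\lfloor n/L^{r+1}\rfloor$. Call $d\in\A_r$ \emph{good} if no agent in its first $J$ blocks starts a short path of length $r-1$ to $d$. The expected number of agents that are not good is at most $nL^{r-1}\cdot JL/n\le n/L$, so w.h.p.\ there are $o(n)$ of them. Take $B=B^*$, and assume this bound and the conclusions of Lemmas \ref{repair}, \ref{run}, \ref{short} and \ref{hall}.

{\bf(1)} \emph{Completing the chains.} If $d$ holds $a$, put $M(a)=d$ and $M(d)=m_a$. Exactly $|F|$ agents of $\A_r$ hold nobody. Let $D_0$ be the set of those that received no proposal, and $D_1$ the set of the others. Then $|D_0|\ge n/8$ and $|D_1|\le|F|-n/8$.

For each good $d\in D_1$ choose any of its first $J$ blocks. For every other $d\in D_1$ choose its first block. By Lemma \ref{hall}, we can give the members of $D_1$ distinct partners in $F$ from the chosen blocks. Assign the rest of $F$ to $D_0$ arbitrarily. Whenever $d$ receives $m_a$, put $M(a)=d$. This closes all the chains and yields a matching $M$.

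{\bf(2)} \emph{Stability.} Suppose that $a_1\to\dots\to a_{r-1}\to d\to a_1$ is an envy cycle, with $a_s\in\A_s$. Then $a_s\in U_s$ for $2\le s\le r-1$, and $a_1\in N(a_{r-1})$. Each of $a_1,\dots,a_{r-1}$ has one of its first $L$ choices, so the path from $a_1$ to $d$ is short. Also $a_{r-1}$ has proposed to $d$ and is not held by $d$. In particular $d\notin D_0$.

If $d$ holds someone, then \eqref{safe} rules out the arc $d\to a_1$. If $d\in D_1$ is good, this arc puts $a_1$ in the first $J$ blocks of $d$, contrary to the definition of a good agent. If $d\in D_1$ is not good, the pair $(d,a_1)$ is short. Then $a_1\in B^*$, so $a_1$ has its first choice and envies nobody. Every case is contradictory, so $M$ is stable.

{\bf(3)} \emph{Counting.} Different choices of blocks, or of partners for $D_0$, give different matchings. We have $|D_0|!\ge J^{|D_0|}$, $J=n^{1-o(1)}$ and $|F|\ge(1-\alpha_{r-1})n$. So the system of chains has at least
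\[
J^{|F|-o(n)}\ge n^{(1-\alpha_{r-1}-o(1))n}
\]
stable completions. For $r=3$ this is the required bound.

Let $r\ge4$. Our assumptions hold w.h.p.\ jointly in the rows and the auxiliary orderings. By Markov's inequality, w.h.p.\ the rows are such that the assumptions hold for at least half of the orderings. The rows alone determine $B^*$, $\pi_{B^*}$, the sets $U_s$, and the partners of the members of $U_2,\dots,U_{r-2}$. The orderings then induce the uniform distribution on $\prod_{s=2}^{r-2}(n-|U_s|)!$ different systems of chains. Therefore, w.h.p.,
\[
S_{n,r}\ge\frac12\prod_{s=2}^{r-2}(n-|U_s|)!\cdot n^{(1-\alpha_{r-1}-o(1))n}\ge n^{(\gamma_r-o(1))n}.\qedhere
\]
\end{proof}

\end{document}
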